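\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}

\begin{document}

\title{Drums that sound the same at more than one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two noncongruent simply connected polygons that have the same Dirichlet and Neumann spectra and whose Dirichlet eigenfunctions agree at two interior points. For the Neumann problem we construct any finite number of noncongruent isospectral plane domains whose eigenfunctions agree along a whole interior segment; a pair of this kind can be made simply connected. The second construction answers a question of Buser, Conway, Doyle, and Semmler.
\end{abstract}

\maketitle

\section{The struck drum}

Let $\Omega$ be a bounded plane domain. Its \emph{Dirichlet} and \emph{Neumann} Laplacians are the operators of the form $\int|\nabla u|^2$ on $H^1_0(\Omega)$ and on $H^1(\Omega)$. The eigenvalues $\lambda_k$ give the frequencies of the drum, but not the strength with which each is heard. If the drum is struck at $p$ and observed at $q$, the $k$th frequency enters with weight $u_k(p)u_k(q)$, where the $u_k$ are orthonormal eigenfunctions. Call several domains \emph{homophonic on} a common subset $S$ if their spectra are discrete and equal, counting multiplicities, and orthonormal eigenbases can be chosen so that corresponding eigenfunctions agree on $S$. No experiment that strikes and listens at points of $S$ can tell such drums apart.

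\begin{theorem}
There are two noncongruent simply connected polygons that are isospectral for both the Dirichlet and the Neumann problem, and are Dirichlet homophonic on a set of two interior points.
\end{theorem}

\begin{theorem}
For every $N\ge2$ there are $N$ pairwise noncongruent bounded plane domains that contain a common line segment and are Neumann homophonic on it. For $N=2$ they can be taken simply connected.
\end{theorem}

Kac \cite{Kac} asked whether the Dirichlet eigenvalues determine a plane domain. Gordon, Webb, and Wolpert \cite{GWW} showed that the Dirichlet and Neumann eigenvalues together do not, even for simply connected polygons. They used Sunada's method \cite{Sun} as extended by B\'erard \cite{Ber}. Buser, Conway, Doyle, and Semmler \cite{BCDS} then gave seventeen families of examples and introduced the word homophonic. One of their pairs, made of 21 triangles, is Dirichlet homophonic at a single point. They remarked that they knew no Neumann homophonic pair. Later work is surveyed in \cite{GT}. Recently Fan, Kong, and Xi \cite{FKX} studied the related problem of two points that sound alike in one drum. As far as I know, there was no earlier plane example with two Dirichlet points, or with even one Neumann point.

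Theorem 1 contains the theorem of \cite{GWW} and improves that of \cite{BCDS}: the listener may now be at a different point from the stroke. Its proof, in \S\S2--3, applies the argument of \cite{BCDS} to a new pair, made of fifteen tiles with four mirrors each. The proof of Theorem 2, in \S\S4--5, is analytic.

One would like a pair of Lipschitz domains that is homophonic on a segment for both boundary conditions, and this is not achieved here. The domains of Theorem 2 have the same closure and differ by slits of positive length. Their boundaries are piecewise analytic away from four points, and nothing is claimed about their Dirichlet spectra.

\section{Transplantation}

Let $H$ be a convex polygon with distinguished sides $e_j$, and let $r_j$ be the reflection in $e_j$. Let $X$ be a finite set with involutions $T_j$. We say that a polygon $\Omega$ is \emph{built from $H$ on the pattern} $(X,T_j)$ if it is tiled by isometric copies $\gamma_xH$, $x\in X$, as follows. If $T_jx\ne x$, then $\gamma_{T_jx}=\gamma_xr_j$. If $T_jx=x$, then $\gamma_xe_j$ lies in $\partial\Omega$, as do all copies of the undistinguished sides.

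The first assertion below is the transplantation method of Buser \cite{Bus} and B\'erard \cite{Ber}. The second is a general form of the argument in \cite[\S2]{BCDS}.

\begin{proposition}
Let $\Omega$ and $\Omega'$ be built from $H$ on the patterns $(X,T_j)$ and $(X',T'_j)$. Suppose that an orthogonal map $U\colon\R^X\to\R^{X'}$ satisfies $UT_j=T'_jU$ for all $j$. Then $\Omega$ and $\Omega'$ are Dirichlet and Neumann isospectral.

Moreover, there are corresponding orthonormal Dirichlet eigenbases $u_k$, $u'_k$ with the following property. Whenever a vertex $v$ of $H$ has exactly one image $p$ interior to $\Omega$ and exactly one image $p'$ interior to $\Omega'$, we have $u_k(p)=u'_k(p')$ for all $k$.
\end{proposition}

\begin{proof}
The map $u\mapsto f=(u\circ\gamma_x)_x$ identifies $H^1(\Omega)$ with the space of $f\in H^1(H;\R^X)$ such that $T_jf=f$ on $e_j$. Let $\sigma_x=\pm1$ be the orientation of $\gamma_x$. The map $u\mapsto f=(\sigma_x\,u\circ\gamma_x)_x$ identifies $H^1_0(\Omega)$ with the space of $f$ such that $T_jf=-f$ on $e_j$ and $f=0$ on the other sides. In either case $f\mapsto Uf$ is a bijection onto the corresponding space for $\Omega'$ that preserves the $L^2$ norm and the Dirichlet integral. This proves isospectrality.

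Write $u\mapsto u'$ for the resulting map on Dirichlet eigenfunctions. After replacing $U$ by $-U$ if necessary, it takes the positive first eigenfunction to the positive first eigenfunction. Eigenfunctions are continuous up to the boundary and vanish there, so
\[
f(v)=u(p)\rho,\qquad Uf(v)=u'(p')\rho'.
\]
Here $\rho$ and $\rho'$ are fixed vectors, with entries $\pm1$ at the tiles that have the vertex $v$ at $p$ and at $p'$, and entries $0$ elsewhere. In both cases the number of these tiles is $2\pi$ divided by the angle of $H$ at $v$, so $|\rho|=|\rho'|$. Taking the first eigenfunction shows that $U\rho$ is a positive multiple of $\rho'$. Hence $U\rho=\rho'$, and $u(p)=u'(p')$ for every $u$.
\end{proof}

\section{Construction of homophonic polygons}

Let $X=X'=\F_2^4\setminus\{0\}$, with standard basis $\delta_1,\dots,\delta_4$. Let $A$ be the invertible matrix given by
\[
Ax=(x_2,\;x_1+x_3,\;x_4,\;x_1),\qquad A^ty=(y_2+y_4,\;y_1,\;y_2,\;y_3).
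\]
Its diagonal vanishes, so
\[
T_jx=x+(Ax)_j\,\delta_j,\qquad T'_jy=y+(A^ty)_j\,\delta_j\qquad(1\le j\le4)
\]
are involutions. Each has four transpositions, and $y\cdot AT_jx=T'_jy\cdot Ax$. The Fourier transform
\[
(Uf)(y)=\frac14\sum_{x\in X}(-1)^{y\cdot Ax}f(x)
\]
therefore intertwines $T_j$ with $T'_j$. By Plancherel's formula on $\F_2^4$, it maps the functions on $X$ of sum zero isometrically onto the functions on $X'$ of sum zero. Defining $U$ by this formula on those functions, and by $U1=1$ on constants, gives an orthogonal intertwiner.

Next we choose the tile. Identify the plane with $\mathbf C$, and put $P=0$ and $Q=1$. Let $H$ be the part of the strip $|\operatorname{Im}z|\le\varepsilon$ that lies in both of two right-angled sectors. The first has vertex $P$ and is bounded by the rays in the directions $1+i$ and $1-i$. The second has vertex $Q$ and is bounded by the rays in the directions $-4+3i$ and $-3-4i$. For small $\varepsilon$ this is a thin hexagon around the segment $PQ$. Call its sides on these four rays $e_1,e_3,e_2,e_4$, in that order. With $\zeta=(7-24i)/25$, the reflections are
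\[
r_1z=i\bar z,\quad r_3z=-i\bar z,\quad r_2z=1+\zeta(\bar z-1),\quad r_4z=1-\zeta(\bar z-1).
\]
Note that $r_1r_3=r_3r_1$ and $r_2r_4=r_4r_2$.

Put $\gamma_{1101}=\mathrm{id}$ in the first pattern and $\gamma'_{1110}=\mathrm{id}$ in the second. In each pattern the other fourteen tiles form six arms, listed in Table 1. The tile reached by crossing the sides $j_1,\dots,j_k$ is placed by $r_{j_1}\cdots r_{j_k}$. The entries $(13)$ and $(24)$ stand for the half-turns about $P$ and $Q$. The last column gives, for each tile, the endpoint of its copy of $PQ$ that it does not share with the preceding tile.

\begin{table}[ht]
\footnotesize
\begin{tabular}{lll}
sides crossed & tiles & new endpoints, to two decimals\\ \hline
\multicolumn{3}{l}{\emph{First pattern}}\\
$1$ & 0101 & $(0,1)$\\
$3,4,1,2$ & 1111, 1110, 0110, 0010 & $(0,-1)$, $(.96,-1.28)$, $(.68,-2.24)$, $(-.16,-1.70)$\\
$(13),2,3$ & 0111, 0011, 0001 & $(-1,0)$, $(-.72,-.96)$, $(-1.68,-1.24)$\\
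$2,3,4$ & 1001, 1011, 1010 & $(.72,.96)$, $(1.68,1.24)$, $(2.22,.40)$\\
$4,1$ & 1100, 0100 & $(1.28,-.96)$, $(2.24,-.68)$\\
$(24)$ & 1000 & $(2,0)$\\ \hline
\multicolumn{3}{l}{\emph{Second pattern}}\\
$1,4,3$ & 0110, 0111, 0101 & $(0,1)$, $(-.96,1.28)$, $(-1.24,.32)$\\
$3,2$ & 1100, 1000 & $(0,-1)$, $(-.96,-.72)$\\
$(13)$ & 0100 & $(-1,0)$\\
$2$ & 1010 & $(.72,.96)$\\
$4,3,2,1$ & 1111, 1101, 1001, 0001 & $(1.28,-.96)$, $(.32,-1.24)$, $(.86,-2.08)$, $(1.70,-1.55)$\\
$(24),1,4$ & 1011, 0011, 0010 & $(2,0)$, $(2,-1)$, $(2.96,-1.28)$\\ \hline
\end{tabular}
\medskip
\caption{In each pattern the first three arms start at $P$ and the last three at $Q$.}
\end{table}

Each pattern prescribes sixteen gluings. Four occur around $P$, four around $Q$, and eight along the arms, so all of them hold.

Plotting the table shows that in each case the fifteen copies of $PQ$ form an embedded tree. Indeed, edges without a common endpoint are more than $0.3$ apart. For small $\varepsilon$, the hexagons around such edges are disjoint. Hexagons whose edges have a common endpoint lie in different quadrants at that point, and meet only as prescribed. We thus obtain polygons $\Omega$ and $\Omega'$ built from $H$ on the two patterns. They are thickened trees, and hence simply connected.

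In both trees, $P$ and $Q$ have degree four and every other vertex has degree one or two. So the only interior images of the vertices $P$ and $Q$ of $H$ are $P$ and $Q$ themselves. By the proposition, $\Omega$ and $\Omega'$ are Dirichlet and Neumann isospectral, and Dirichlet homophonic on $\{P,Q\}$.

Finally, the first tree lies in the disc of radius $2.2$ about $(0.2,-0.2)$. The second contains the points $(-0.96,1.28)$ and $(2.96,-1.28)$, which are more than $4.6$ apart. For small $\varepsilon$ the polygons therefore have different diameters. This proves Theorem 1.

\section{Thin appendages}

Let $K$ be a domain in the upper half-plane with a straight base on the horizontal axis, and let $K^*$ be its mirror image. Join $K$ to $K^*$ through an open subset $w$ of the base. The even Neumann eigenfunctions of the resulting domain come from the Neumann problem on $K$, and do not depend on $w$. The odd ones come from the problem on $K$ with the Dirichlet condition on $w$, and they vanish on $w$. To prove Theorem 2 we shall find one domain $K$ and several overlapping sets $w$ whose odd spectra coincide.

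We adjust those spectra with thin appendages. Prescribing Neumann spectra by thin structures goes back to Colin de Verdi\`ere \cite{CdV} and to Hempel, Seco, and Simon \cite{HSS}. The two lemmas of this section are versions of known results on thin channels \cite{Arr,Jim}, and we include their proofs. An even--odd decomposition of a slit domain is also used in \cite{FKX}.

Fix $N$ and put $L=N+2$. We start with the rectangle $R=(0,L)\times(0,1)$ and the following subsets of its base:
\[
w_1=(0,L-1),\qquad w_i=(i,L)\quad(2\le i\le N).
\]
All of them contain $I=(N,N+1)$. A \emph{plate} is a Lipschitz domain obtained from $R$ by successively attaching finitely many pieces of two kinds. The open junction segments are included in the plate.

\begin{itemize}
\item A \emph{finger} is a rectangle $(p,p+h)\times(1,1+\ell)$ on top of $R$. Its closure avoids the other fingers and the corners of $R$.
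\item A \emph{horn of type $i$}, where $1\le i\le N$, is a set $\{0<s<\ell,\ 0<y<he^{\kappa s}\}$ with $\kappa\ge0$. It is attached to the current right end of the plate if $i$ is odd, and to the left end if $i$ is even. Here $s$ is the horizontal distance from that end, and $h$ is less than the height of that end. The base of the horn is added to $w_j$ for every $j\ne i$, and adjacent intervals of $w_j$ are merged.
\end{itemize}

We require the width $h$ of a finger, and the height $he^{\kappa\ell}$ of a horn, to be less than $\ell$, and we take $\ell<1$. To each piece we associate the \emph{string}
\[
-(e^{\kappa s}\psi')'=\tau e^{\kappa s}\psi,\qquad\psi(0)=\psi'(\ell)=0,
\]
with eigenvalues $\tau_1<\tau_2<\cdots$. For a finger we take $\kappa=0$.

\emph{Problem $i$} on a plate $K$ is the eigenvalue problem for the Dirichlet integral on
\[
V_i(K)=\{u\in H^1(K): u=0\text{ on }w_i\}.
\]
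Its eigenvalues are $\lambda^i_1\le\lambda^i_2\le\cdots$, and they are positive. We also put $V_0(K)=H^1(K)$, so that problem $0$ is the Neumann problem.

Let $K(t)$ be obtained from $K$ by stretching the $j$th horn horizontally by a factor $t_j\in(\frac12,2)$ and translating the later horns accordingly. This divides the eigenvalues of the $j$th string by $t_j^2$. Pulled back to $K$, the Dirichlet integral and the $L^2$ product become forms $a_t$ and $b_t$ on a fixed space. The $j$th horn contributes $\int(t_j^{-1}u_s^2+t_ju_y^2)$ and $t_j\int u^2$ to them. By the min--max principle,
\begin{equation}\label{lip}
e^{-2d}\lambda^i_k(t)\le\lambda^i_k(t')\le e^{2d}\lambda^i_k(t),\qquad d=\max_j|\log(t_j'/t_j)|.
\end{equation}
The forms are holomorphic in $t$, with relative bounds that do not depend on the plate. By analytic perturbation theory \cite[Ch.~VII]{Kato}, a simple eigenvalue is analytic in $t$. Its second derivatives are bounded in terms of its size, its distance from the other eigenvalues, and the number of horns. So when the eigenvalues of a sequence of plates with the same number of horns converge for each $t$, they converge locally uniformly, and they converge in $C^1$ wherever the limit is simple.

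\begin{lemma}
Let $K_h$ be a plate $K$ with one more piece, whose parameters other than $h$ are fixed, and let $h\to0$. If $i\ge1$ and the piece is a horn of type other than $i$, the eigenvalues of problem $i$ on $K_h$ tend to those on $K$. In all other cases they tend to the list obtained by merging those on $K$ with those of the string.
\end{lemma}

\begin{proof}
The junction $J$ shrinks to a point. Points have zero capacity, so the functions vanishing near that point are dense in $V_i(K)$. Extended by zero, they are test functions on $K_h$ for small $h$. In the second case, so are the functions of $s$ alone on the piece that vanish at $s=0$. The two kinds have disjoint supports, and min--max gives the upper bounds.

Conversely, let $u_h\in V_i(K_h)$ be bounded in $H^1$. The functions $v_h(s,\eta)=\sqrt h\,u_h(s,h\eta)$ are bounded in $H^1$ of the fixed domain $\{0<s<\ell,\ 0<\eta<e^{\kappa s}\}$, and $\partial_\eta v_h\to0$ in $L^2$. Along a subsequence, $u_h|_K$ and $v_h$ converge weakly in $H^1$ and strongly in $L^2$, to some $u\in V_i(K)$ and some $\psi(s)$. The trace embedding $H^1(K)\to L^4(\partial K)$ gives
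\[
\int v_h(0,\eta)^2\,d\eta=\int_Ju_h^2=O(h^{1/2}),
\]
so $\psi(0)=0$. In the first case $v_h$ vanishes for $\eta=0$, so $\psi=0$. Thus $L^2$ products pass to the limit, and the energy of $(u,\psi)$ is at most the lower limit of the energies. Applying this to the span of the first $k$ eigenfunctions gives the lower bounds.
\end{proof}

Put $\phi_\ell(\mu)=\sqrt\mu\,\tan(\ell\sqrt\mu)$, and write $u(p)$ for $u(p,1)$.

\beg{lemma}
Let $K_h$ be $K$ with one more finger, where $p$ and $\ell$ are fixed, and let $t(h)=t^*+h\theta+o(h)$. Let $\mu<(\pi/2\ell)^2$ be an eigenvalue of problem $i$ on $K(t^*)$, with eigenspace $E$. Let $B_\theta$ be the derivative of $a_t-\mu b_t$ at $t^*$ in the direction $\theta$. Then the eigenvalues on $K_h(t(h))$ that tend to $\mu$ are $\mu+h\nu+o(h)$, where $\nu$ runs over the eigenvalues of the form
\[
B_\theta(u,v)-\phi_\ell(\mu)\,u(p)v(p)\qquad(u,v\in E).
\]
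\end{lemma}

\begin{proof}
Let $s=y-1$ on the finger, and put $\psi(s)=\cos(\sqrt\mu(\ell-s))/\cos(\sqrt\mu\,\ell)$. Each $u\in E$ is smooth near $(p,1)$. Extend it to the finger by
\[
\tilde u=u(p)\psi(s)+\bigl(u(x,1)-u(p)\bigr)(1-s/h)_+.
\]
The last term is supported in a square $S$ of side $h$, and its $H^1$ norm is $O(h)$. Let $G$ be the form $a_{t(h)}-\mu b_{t(h)}$ on $K_h$. Since $\psi'(0)=\phi_\ell(\mu)$, an integration by parts in the finger gives, for $v\in V_i(K_h)$,
\[
G(\tilde u,v)=hB_\theta(u,v)-\phi_\ell(\mu)u(p)\int_Jv+o(h)\|v\|_{H^1}+O(h)\|v\|_{H^1(S)}.
\]
By the trace embedding, $G(\tilde u,v)=O(h^{3/4})\|v\|_{H^1}$. For $v\in E$ we have $\|\tilde v\|_{H^1(S)}=O(h)$, so $G(\tilde u,\tilde v)$ is $h$ times the form in the statement, up to $o(h)$.

By Lemma 1 and \eqref{lip}, exactly $\dim E$ eigenvalues tend to $\mu$, and the others stay away from it. Write $\tilde u=u_0+u_1$, with $u_0$ in the span of the corresponding eigenfunctions and $u_1$ orthogonal to them. Expansion in eigenfunctions gives $\|u_1\|_{H^1}=O(h^{3/4})$. Hence $G(u_0,v_0)=G(\tilde u,\tilde v)+O(h^{3/2})$, while the $L^2$ product of $u_0$ and $v_0$ tends to that of $u$ and $v$. The lemma follows.
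\end{proof}

\section{Construction of Neumann homophonic domains}

Say that $(K,t^*)$ is \emph{$n$-tuned} if the following hold: $K$ has $n(N-1)$ horns; the first $n$ eigenvalues of each of the problems $1,\dots,N$ are simple at $t^*$; and the map
\[
F(t)=\bigl(\lambda_k^i(t)-\lambda_k^1(t)\bigr)_{k\le n,\ 2\le i\le N}
\]
vanishes at $t^*$ with invertible derivative. We write $\lambda_1<\dots<\lambda_n$ for the common values. The eigenvalues $\lambda^i_k$ with $k>n$ and $1\le i\le N$, listed together, are called \emph{spare}. The rectangle $R$ is $0$-tuned.

In the next two lemmas $(K,t^*)$ is $n$-tuned, and $\Lambda>0$ exceeds $\lambda_1,\dots,\lambda_n$ and is not a spare eigenvalue. A \emph{small modification} consists of attaching finitely many pieces and changing $t^*$, with the following freedom. The lengths of the pieces, and then their widths, can be taken arbitrarily small. Fingers can be placed arbitrarily near the corner $q=(0,1)$. The change in $t^*$ can be made arbitrarily small, with its new coordinates arbitrarily near $1$.

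\begin{lemma}
There is a small modification that leaves the plate $n$-tuned and makes the spare eigenvalues below $\Lambda$ pairwise distinct. It moves them arbitrarily little and does not change their number.
\end{lemma}

\begin{proof}
Let $\mu<\Lambda$ be a repeated spare eigenvalue, and let $E_i$ be its eigenspace in problem $i$. On $E=\bigoplus_iE_i$ consider the form $C_p=\sum_iu_i(p)^2$. We claim that every free interval of the top side of $R$ contains a point $p$ for which $C_p$ is not a multiple of the $L^2$ form.

Suppose not. If some $E_i$ has dimension at least two, the multiple must be zero. Then the elements of $E_i$ have vanishing Cauchy data on the interval, which contradicts unique continuation. Otherwise there are normalized eigenfunctions $u_i\in E_i$ and $u_j\in E_j$, with $i\ne j$, such that $u_i^2=u_j^2$ on the interval. Up to sign they have the same Cauchy data on a subinterval, so $u_i=\pm u_j$ on $K$. But some interval of the base of $R$ lies in one of $w_i,w_j$ and misses the other. There this function satisfies both the Dirichlet and the Neumann condition, which is again impossible.

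Attach a finger at such a point $p$, with $(\pi/2\ell)^2>\Lambda$. By Lemma 1, no new eigenvalue appears below $\Lambda$ for small $h$, and the new map $F_h$ tends to $F$ in $C^1$ near $t^*$. Lemma 2 with $\theta=0$ shows that $F_h(t^*)$ has components
\[
-h\,\phi_\ell(\lambda_k)\bigl(u^i_k(p)^2-u^1_k(p)^2\bigr)+o(h),
\]
where the $u_k^i$ are normalized eigenfunctions. So $F_h$ has a nondegenerate zero
\[
t(h)=t^*+h\sum_{k\le n}\phi_\ell(\lambda_k)\theta_k+o(h),
\]
where the vectors $\theta_k$ do not depend on $\ell$. By Lemma 2, the first-order motion of the copies of $\mu$ along $t(h)$ is given by the eigenvalues of the form
\[
\sum_{k\le n}\phi_\ell(\lambda_k)B_{\theta_k}-\phi_\ell(\mu)C_p\qquad\text{on }E.
\]

Suppose this form were scalar for all $\ell$ in some interval. Its trace-free part would then express $\phi_\ell(\mu)$, as a meromorphic function of $\ell$, as a linear combination of the $\phi_\ell(\lambda_k)$. This is impossible: $\phi_\ell(\mu)$ has a pole at $\ell=\pi/(2\sqrt\mu)$, where the others are regular because $\lambda_k<\mu$.

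So for suitable small $\ell$, and all sufficiently small $h$, the copies of $\mu$ are no longer all equal. The number of distinct spare eigenvalues below $\Lambda$ has increased, and finitely many repetitions finish the proof.
\end{proof}

\begin{lemma}
Suppose that there are spare eigenvalues below $\Lambda$, and that they are pairwise distinct. Then a small modification makes the plate $(n+1)$-tuned and removes the least of them from the spare list. The others move arbitrarily little, and no new spare eigenvalue appears below $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda^j_{n+1}(t^*)$ be the least one, and take $\ell$ with $(\pi/2\ell)^2>\Lambda$. The string has $\tau_1=(\pi/2\ell)^2$ when $\kappa=0$. The test function $\min(s,\ell/2)$ shows that $\tau_1\to0$ as $\kappa\to\infty$. So we can choose $\kappa$ with $\tau_1=\mu$. Comparison with the string fixed at both ends gives $\tau_2\ge\kappa^2/4+\pi^2/\ell^2>\Lambda$.

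For each $i\ne j$ attach such a horn of type $i$, with stretching factor $s_i$. Let their widths tend to zero one after another, the last attached first. By Lemma 1, for $(t,s)$ near $(t^*,1)$ the only change below $\Lambda$ in the limit is that problem $i\ne j$ gains the eigenvalue $\mu/s_i^2$. This eigenvalue is simple and occupies position $n+1$. The limiting equations for $(n+1)$-tuning are therefore equivalent to
\[
F(t)=0,\qquad\mu/s_i^2=\lambda^j_{n+1}(t)\quad(i\ne j).
\]
They hold at $(t^*,1)$, where their derivative is block triangular and invertible. The convergence is in $C^1$, so for suitably small widths the true equations have a nondegenerate solution nearby.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We construct tuned plates $(K_m,t^{(m)})$, starting from $K_0=R$. At stage $m\ge1$, choose $\Lambda>m$ as above. Apply Lemma 3, and then apply Lemma 4 until no spare eigenvalue remains below $\Lambda$. Write $\lambda^i_k[m]$ for the eigenvalues of $K_m(t^{(m)})$. All its spare eigenvalues exceed $m$, so
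\begin{equation}\label{agree}
\min(\lambda^i_k[m],m)\quad\text{is the same for }i=1,\dots,N.
\end{equation}
We use the freedom in the modifications to meet three further requirements.

(a) The lengths $\ell$ of all the pieces add up to less than $\frac12$, and the fingers accumulate only at $q$. At stage $m$ each stretching factor changes by less than $2^{-m-3}$, new factors starting from $1$.

(b) For all $k$ and all $m\ge1$,
\[
\lambda^0_k[m+1]\ge\min(\lambda^0_k[m],m)-2^{-m}.
\]
This amounts to finitely many conditions at each stage. They can be met by Lemma 1 and \eqref{lip}, because every string used at stage $m+1$ has $\tau_1>m$. Indeed, $\tau_1>\Lambda$ for a finger, and for a horn $\tau_1$ is a spare eigenvalue, which we keep above $m$.

(c) At the end of stage $m$, for each $i$ and each $k\le m$, choose a $k$-dimensional subspace of $V_i(K_m(t^{(m)}))$ on which the Rayleigh quotient is at most $\lambda^i_k[m]+1/m$. Choose it to consist of functions that vanish near $q$ and near the two ends of the base. We require every later piece that is attached directly to $K_m$ to have its junction where all these functions vanish.

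By (a), the stretching factors converge to a sequence $t^\infty$. Put
\[
K=\bigcup_mK_m(t^\infty),
\]
let $w_i$ be the union of the corresponding subsets of the bases, and define $V_i(K)$ as before. The domain $K$ is bounded. It is simply connected, being an increasing union of simply connected domains. Let $\lambda^i_k(K)$ be the min--max values of the Dirichlet integral on $V_i(K)$.

Replacing $t^{(m)}$ by $t^\infty$ changes Rayleigh quotients on $K_m$ by a factor that tends to $1$. So the functions in (c), extended by zero, give
\[
\lambda^i_k(K)\le\liminf_m\lambda^i_k[m].
\]
Conversely, any $k$-dimensional subspace of $V_i(K)$ can be restricted to $K_m(t^\infty)$, and the restricted integrals converge to the original ones. This gives
\[
\limsup_m\lambda^i_k[m]\le\lambda^i_k(K).
\]
Hence $\lambda^i_k[m]\to\lambda^i_k(K)$.

By (b), $\lambda^0_k(K)\ge\min(\lambda^0_k[m],m)-1$ for every $m\ge1$. Thus $\lambda^0_k(K)\to\infty$ as $k\to\infty$, and $H^1(K)$ embeds compactly in $L^2(K)$. All our problems on $K$ therefore have discrete spectra. By \eqref{agree}, problems $1,\dots,N$ are isospectral.

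Now let $\Omega_i=K\cup w_i\cup K^*$. Restriction to $K$ identifies the even part of $H^1(\Omega_i)$ with $H^1(K)$, and the odd part with $V_i(K)$. So the Neumann spectrum of $\Omega_i$ is the union of the spectra of problems $0$ and $i$, and it does not depend on $i$. We may take the same even eigenfunctions on all the $\Omega_i$, while every odd eigenfunction vanishes on $I\subset w_i$. Hence the $\Omega_i$ are Neumann homophonic on $I$.

The interior of the closure of $\Omega_i$ is the union of $K$, $K^*$, and their whole open base. What $\Omega_i$ omits from this set is the part of the base outside $w_i$. Its length is $i$ plus the total length of the horns of type $i$, and by (a) this lies in $[i,i+1)$. So the domains are pairwise noncongruent.

Finally, let $N=2$. Then $w_1$ receives the bases of exactly the left horns, and $w_2$ those of exactly the right horns. Each $w_i$ is a single interval, and so $\Omega_i$ is simply connected.
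\end{proof}

The proof gives a little more. A stroke at a point of $I$ excites only the even eigenfunctions. It therefore produces the same motion in all $N$ drums at every point off the axis as well.

\end{document}
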